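# Perfect Samplers for Incremental Streams Beyond Laplace Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $G$-sampler reads positive updates to a vector $\mathbf x\in\mathbb R_+^n$ and returns an index $v$ with probability proportional to $G(\mathbf x(v))$. Pettie and Wang gave $O(\log n)$-bit perfect samplers for the class $\mathcal G$ of Laplace exponents of subordinators, and conjectured that no other function has one. We disprove this conjecture and prove the following in the same random oracle model.

- Every concave $G$, including the caps $\min(z,T)$, has a perfect sampler that never fails and uses $O(\log n)$ bits in the worst case. So do some non-monotone functions.
- One $O(\log^2 n)$-bit sketch serves all concave functions at once. This is optimal even for the class $\mathcal G$.
- For $1<p<2$ there is a perfect $L_p$-sampler with constant failure probability that uses $O(\log n\log\log n)$ bits. The previous bound was $O(\log^2 n)$.

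We also show that the conjecture holds up to a constant factor for subadditive functions, although being within a constant factor of $\mathcal G$ is not sufficient.

## 1 Introduction

A vector $\mathbf x\in\mathbb R_+^n$ starts at zero and receives operations $\mathsf{Update}(v,\Delta)$, each adding $\Delta>0$ to $\mathbf x(v)$. Let $G:\mathbb R_+\to\mathbb R_+$ vanish exactly at $0$, and write
$$G(\mathbf x)=\sum_v G(\mathbf x(v)),\qquad \pi_v=G(\mathbf x(v))/G(\mathbf x).$$

**Definition 1** ([JW21, JWZ22]). A *$G$-sampler* outputs $v_*\in[n]\cup\{\perp\}$, where $\perp$ denotes failure. It is *perfect* if $\mathbb P(v_*=v\mid v_*\ne\perp)=\pi_v\pm n^{-c}$, for an arbitrary prescribed constant $c\ge2$. It is *truly perfect* if this error is zero, and *failure-free* if it never outputs $\perp$.

As in [PW25], sketches have access to a random oracle. The stream is fixed in advance, and space means the memory retained between updates. We make no claims about running time.

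A *word* holds an index or a real number. Bounds in *bits* refer to streams of at most $M$ updates, each with $\Delta\in[1/M,M]$, where $n\le M\le\mathrm{poly}(n)$. We assume $n$ is large. "W.h.p." means with probability $1-n^{-c'}$, where the constant $c'$ can be made as large as needed.

### 1.1 Prior Work

**Sublinear weight functions.** Pettie and Wang [PW25, PW24] studied the class
$$\mathcal G=\Big\{G(z)=c_0\mathbb 1[z>0]+\gamma z+\int_0^\infty(1-e^{-rz})\,\nu(dr)\ \Big|\ c_0,\gamma,\nu\ge0\Big\}.$$
For each $G\in\mathcal G$ they maintain a pair $(v_*,h_*)$ in which $v_*\sim\pi$ and $h_*\sim\mathrm{Exp}(G(\mathbf x))$ are independent. This is a failure-free sampler with two words, or $O(\log n)$ bits. They also gave an $O(\log^2n)$-bit *universal* sketch, for which $G\in\mathcal G$ is named at query time. Their Conjecture 1 asserts that if $O(\log n)$ bits suffice to output each $v$ with probability $\pi_v\pm1/\mathrm{poly}(n)$, then $G\in\mathcal G$.

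The class $\mathcal G$ omits the caps $\min(z,T)$. For caps and general concave functions, the samplers of Cohen [Coh18] and Cohen and Geri [CG19] match the desired weights only up to a constant factor. Jayaram, Woodruff, and Zhou [JWZ22] obtain exact weights, but their sampler can fail, and its space grows with $\|\mathbf x\|_1/G(\mathbf x)$, which may be polynomial.

**$L_p$-sampling for $1<p<2$.** Here $G(z)=z^p$. Jayaram and Woodruff [JW21] gave a perfect sampler with failure probability $\delta$ that uses $O(\log^2n\log\delta^{-1})$ bits given a random oracle, even with deletions. See [SWZ25] for fast updates. For incremental streams, Lin, Nguyen, Swartworth, and Woodruff [LNSW25] use $\tilde O(\log n\log\delta^{-1})$ bits and no oracle. Their failures are not detected, so $\delta$ enters the additive error, and meeting Definition 1 again costs $\tilde O(\log^2n)$ bits.

### 1.2 New Results

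Let $\mathcal C$ be the class of all concave weight functions. It contains every nonzero member of $\mathcal G$.

**Theorem 1 (concave samplers).** *Every $G\in\mathcal C$ has*

*(a) a truly perfect, failure-free sampler that uses $O(1)$ words in expectation, and*

*(b) a perfect, failure-free sampler that uses $O(\log n)$ bits in the worst case.*

*The constants do not depend on $G$.*

Part (b) is optimal, since the sampler must remember the index of a lone update. It refutes the conjecture, because members of $\mathcal G$ are smooth on $(0,\infty)$ and $\min(z,2)$ is not. Restricting to integer updates does not help: a member of $\mathcal G$ with $G(2)=G(3)$ also has $G(1)=G(2)$. In fact, finitely many positive values of $G$ on the integers can be prescribed freely.

**Theorem 2.** *For any $g_1,\dots,g_m>0$ there is a $G$, with $G(z)=g_{\min(z,m)}$ for all integers $z\ge1$, that has a perfect, failure-free, $O(\log n)$-bit sampler.*

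**Theorem 3 (universal sampler).** *There is a sketch of $O(\log^2n)$ bits that, given any $G\in\mathcal C$ at query time, returns a perfect $G$-sample without failure. Any sketch that serves all of $\mathcal G$ needs $\Omega(\log^2n)$ bits, even if it is allowed total variation error $1/4$.*

For superlinear weights we lose a factor of $\log\log n$ and allow failure.

**Theorem 4 ($L_p$-sampler).** *For fixed $p\in(1,2)$ and any $\delta\le1/2$, there is a perfect $L_p$-sampler with failure probability at most $\delta$ that uses $O(\log n\log\log n\log\delta^{-1})$ bits.*

The proof has a consequence for moment estimation.

**Corollary 1.** *For fixed $p\in(1,2)$, the moment $\sum_v\mathbf x(v)^p$ can be $(1\pm\epsilon)$-approximated with probability $2/3$ using $O(\epsilon^{-2}(\log\epsilon^{-1}+\log\log n)+\log n\log\log n)$ bits.*

Bounds of the form $\tilde O(\epsilon^{-2}+\log n)$ were known for $p<1$ [JW19], and for $1<p<2$ in randomly ordered streams [BVWY18]. Braverman and Zamir [BZ25] rule them out for $p=2$. The erratum in their paper withdraws an extension of that lower bound to $1<p<2$.

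The last theorem describes what remains of the conjecture.

**Theorem 5.** *(a) If $G$ is subadditive and has a perfect, failure-free, $O(\log n)$-bit sampler, then $G$ is within a constant factor of a member of $\mathcal G$.*

*(b) There is a $G$ with values in $\{1,2,3\}$ on $(0,\infty)$ for which every perfect, failure-free sampler needs $\Omega(\log^2n)$ bits in the worst case. This $G$ nevertheless has a truly perfect, failure-free sampler with $O(1)$ words in expectation.*

Theorems 1–3 start from a sample whose distribution is wrong by a bounded factor, together with a weight that records the discrepancy. Rejection sampling would need $\Theta(\log n)$ such samples. We stop after $O(1)$ rounds and cancel the remaining bias using an estimate of one scalar. That estimate may involve $\Theta(\log n)$ further sketches, but they store no indices, and they can share a total of $O(\log n)$ bits of precision. Theorem 5(b) shows that this last step needs some regularity of $G$.

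### 1.3 Organization

Section 2 constructs the weighted samples. Section 3 removes their bias, and Section 4 reduces the space to $O(\log n)$ bits. Section 5, which can be read independently, treats $L_p$-sampling. Section 6 proves the lower bounds, and Section 7 lists open problems.

## 2 Weighted Proposals

**Definition 2.** Let $\kappa\ge2$ be an integer. A *$\kappa$-proposal for $G$ with rate $\beta$* is a random triple $(h,V,Y)\in\mathbb R_+\times[n]\times[1,\kappa]$ such that $h\sim\mathrm{Exp}(\beta)$ is independent of $(V,Y)$, and
$$\beta\,\mathbb E\big(Y\,\mathbb 1[V=v]\big)=G(\mathbf x(v))\quad\text{for all }v.$$

The Pettie–Wang sampler is a proposal with $Y=1$.

Proposals obey a **sum rule**. Take independent $\kappa$-proposals $(h_j,V_j,Y_j)$ for $G_j$ with rates $\beta_j$, and coefficients $c_j>0$. Let $J$ minimize $h_j/c_j$. Then $(h_J/c_J,V_J,Y_J)$ is a $\kappa$-proposal for $\sum_jc_jG_j$ with rate $\beta=\sum_jc_j\beta_j$. Indeed, $\mathbb P(J=j)=c_j\beta_j/\beta$, and $J$ is independent of the minimum.

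Our basic construction is a Poisson form of sample-and-hold. The idea of weighting a held item by a combination of a function and its derivative is due to Cohen [Coh18].

Fix a measurable *profile* $y:\mathbb R_+\to[1,\kappa]$ and a nonzero measure $\nu$ on $(0,\infty)$ with $\int\min(r,1)\,\nu(dr)<\infty$. Define
$$\varphi_y(z)=\int_0^ze^{-(z-s)}y(s)\,ds,\qquad G_{y,\nu}(z)=\int\varphi_y(rz)\,\nu(dr),\qquad B(z)=\int(1-e^{-rz})\,\nu(dr).$$

The oracle gives each index $v$ an independent Poisson process of *points* $(t,r)\in(0,\infty)^2$ with intensity $dt\,\nu(dr)$. Such a point has *key* $t$ and *load* $r\mathbf x(v)$. It becomes *marked* when its load reaches an independent threshold $E\sim\mathrm{Exp}(1)$, and from then on its *overshoot* is $r\mathbf x(v)-E$. Algorithm 1 keeps the marked point of least key.

> **Algorithm 1: Propose.** The state is $(h,V,r_*,\rho)$, initially $(\infty,\perp,0,0)$. On $\mathsf{Update}(v,\Delta)$:
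>
> 1. If $v=V$, set $\rho\gets\rho+r_*\Delta$.
> 2. For each point $(t,r)$ of $v$ with $t<h$, draw a fresh $E\sim\mathrm{Exp}(1)$.
> 3. If some of these points have $E\le r\Delta$, take the one of least key and set $(h,V,r_*,\rho)\gets(t,v,r,r\Delta-E)$.

**Lemma 1.** *The triple $(h,V,y(\rho))$ is a $\kappa$-proposal for $G_{y,\nu}$ with rate $B(\mathbf x)$.*

*Proof.* Points with key below $h$ are unmarked. By memorylessness, their remaining thresholds may be redrawn at each update. Thus the algorithm holds the marked point of least key, with its overshoot.

The marked points of $v$, labeled by their overshoots $s$, form a Poisson process with intensity
$$dt\ \nu(dr)\ e^{-(r\mathbf x(v)-s)}\,ds,\qquad 0\le s\le r\mathbf x(v).$$
Summed over $v$, the intensity per unit of $t$ is $B(\mathbf x)$. So $h\sim\mathrm{Exp}(B(\mathbf x))$, and $(V,r_*,\rho)$ is independent of $h$ and follows the normalized intensity. Integrating $y(s)$ gives $\mathbb E(y(\rho)\mathbb 1[V=v])=G_{y,\nu}(\mathbf x(v))/B(\mathbf x)$. ∎

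The function $\varphi_y$ solves $\varphi+\varphi'=y$ with $\varphi(0)=0$. Hence for $a\in[1,2)$,
$$y_a(s)=\begin{cases}a(1+s)&s<1/a,\\1&s\ge1/a\end{cases}\qquad\text{gives}\qquad\varphi_{y_a}(z)=\min(az,1).\tag{1}$$
These profiles take values in $[1,3]$. Integrating the measure $-G''$ twice shows that every $G\in\mathcal C$ has the form
$$G(z)=c_0\mathbb 1[z>0]+\gamma z+\int\min(rz,1)\,\nu(dr).\tag{2}$$
Use the Pettie–Wang sampler for the first two terms and Lemma 1 with $y_1$ for the third. By the sum rule, every $G\in\mathcal C$ has a $3$-proposal that occupies six words.

## 3 Removing the Bias: Proof of Theorem 1(a)

For a $\kappa$-proposal, put
$$\sigma_v=\mathbb P(V=v),\qquad\lambda=1-1/\kappa,\qquad W=1-Y/\kappa\in[0,\lambda],\qquad w=\mathbb EW.$$
Definition 2 implies
$$\mathbb EY=\kappa(1-w),\qquad\mathbb E\big(Y\,\mathbb 1[V=v]\big)=\kappa(1-w)\pi_v.\tag{3}$$

> **Algorithm 2: Select.** The inputs are copies $(V_0,Y_0),\dots,(V_k,Y_k)$ of the proposal and a random variable $Z$ with $|Z|\le1/\kappa$, all independent.
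>
> 1. Draw $U_1,\dots,U_k$ independently and uniformly from $[0,\kappa]$.
> 2. If $U_1\le1$, return $V_1$ with probability $\frac12\big(1+(Y_1-Y_0)Z\big)$, and return $V_0$ otherwise.
> 3. If $U_1>1$, return $V_i$ for the least $i\ge1$ with $U_i\le Y_i$. If there is no such $i$, return $V_0$.

**Lemma 2.** *Algorithm 2 returns $v$ with probability*
$$\pi_v+\big((1-w)\,\mathbb EZ-w^k\big)(\pi_v-\sigma_v).$$

*Proof.* Suppose first that step 3 were used for every value of $U_1$. By (3), a round accepts $v$ with probability $(1-w)\pi_v$, so the output law would be $(1-w^k)\pi+w^k\sigma$. The event $U_1\le1$ has probability $1/\kappa$ and is independent of the proposals. On this event the output would be $V_1$, with law $\sigma$.

Step 2 instead returns $v$ with probability
$$\sigma_v+\mathbb EZ\cdot\mathbb E\big((Y_1-Y_0)\mathbb 1[V_1=v]\big)=\sigma_v+\kappa(1-w)\,\mathbb EZ\,(\pi_v-\sigma_v),$$
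by the symmetry between copies $0$ and $1$ and by (3). The replacement therefore adds $(1-w)\,\mathbb EZ\,(\pi-\sigma)$ to the output law. ∎

It remains to find a small $Z$ with mean $w^k/(1-w)=\sum_{d\ge k}w^d$. This is a Bernoulli factory problem [KO94], with the restriction that the number of samples must be chosen before the stream begins. We sample one term of the series, in the manner of McLeish [McL11] and Rhee and Glynn [RG15].

*Proof of Theorem 1(a).* Choose a constant $k$ with $\kappa^2\lambda^k\le1$. Before the stream, draw $D\ge k$ with $\mathbb P(D=d)=\lambda^{d-k}/\kappa$. Maintain $k+1+D$ independent proposals. Let $W_1,\dots,W_D$ come from the last $D$ of them, and set
$$Z=\kappa\lambda^{k-D}\,W_1\cdots W_D.$$
Then $0\le Z\le\kappa\lambda^k\le1/\kappa$ and $\mathbb EZ=\sum_{d\ge k}w^d$. By Lemma 2 the output law is exactly $\pi$. The space is $O(k+D)$ words, and $\mathbb ED=O(1)$. ∎

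## 4 From Words to Bits

### 4.1 Coarse Proposals

Call a profile $y:\mathbb R_+\to[1,\kappa]$ *regular* if:

- it has at most $\kappa$ breakpoints, all in $[1/\kappa,\kappa]$;
- it is $\kappa$-Lipschitz on every interval that contains no breakpoint;
- it is constant on $(\kappa,\infty)$.

The profiles (1) are regular with $\kappa=3$. In this section $y$ is regular, $\nu$ is finite, and constants may depend on $\kappa$.

Let $\tau\le1$ be a power of two. Split each interval $[2^e,2^{e+1})$ of keys into $1/\tau$ equal *cells*. The *coarse sketch* stores the cell of the least marked key and a counter $N$, capped at $2\kappa/\tau$. On $\mathsf{Update}(v,\Delta)$ it draws fresh thresholds for the points of $v$ in lower cells, or for all points of $v$ at the first update.

- If one of them becomes marked, take the one of least key, with overshoot $s$. Move to its cell and set $N\gets\mathrm{Poisson}(s/\tau)$.
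- Otherwise add $\mathrm{Poisson}(\ell/\tau)$ to $N$, where $\ell$ is the total load that this update adds to points in the current cell.

Put $\hat Y=y(\tau N)$, and let $\hat V$ be the index that caused the last move. The sketch does not need $\hat V$ in order to run, and it never stores $r_*$.

**Lemma 3.** *The coarse sketch can be coupled with the proposal $(h,V,Y)$ of Lemma 1 so that it stores the cell of $h$ and, with $\beta=B(\mathbf x)$,*
$$\mathbb E\big(|\hat Y-Y|+\mathbb 1[\hat V\ne V]\ \big|\ h\big)=O\big(\tau^{1/4}(1+\beta h)\big).$$

*Proof.* We may assume $\tau$ is small. Use the same points and thresholds in both sketches. Condition on the least marked point, which we call the winner. The other points then form a Poisson process whose intensity is at most the original one.

The winner's cell has width at most $\tau h$, so the expected number of other marked points in it is at most $\tau\beta h$. Since $\min(z,1)\le2(1-e^{-z})$, the expected sum of $\min(\text{load},1)$ over the other points in the cell is at most $2\tau\beta h$. By Markov's inequality, except with probability $O(\sqrt\tau\beta h)$, those points are all unmarked and have total load at most $\sqrt\tau$.

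In that event, the last move occurs when the winner is marked, so $\hat V=V$. Moreover, $N$ is a capped $\mathrm{Poisson}(\tilde\rho/\tau)$ variable with $\rho\le\tilde\rho\le\rho+\sqrt\tau$. Apply Chebyshev's inequality if $\tilde\rho\le2\kappa$, and compare with the case $\tilde\rho=2\kappa$ otherwise. Except with probability $O(\sqrt\tau)$, this gives
$$|\tau N-\min(\rho,2\kappa)|\le2\tau^{1/4}.$$
By regularity, $|\hat Y-Y|\le2\kappa\tau^{1/4}$ unless $\rho$ lies within $2\tau^{1/4}$ of a breakpoint.

Finally, $\rho$ is independent of $h$. Given the winner's load $z$, it has density $e^{-(z-s)}/(1-e^{-z})$ on $[0,z]$, which is $O(1)$ at every $s\ge1/(2\kappa)$. So $\rho$ is that close to a breakpoint with probability $O(\tau^{1/4})$. ∎

Since $\mathbb E(\beta h)=1$, choosing $\tau=2^{-4b-O(1)}$ makes the unconditional error in Lemma 3 at most $2^{-b}$. We call this a sketch of *precision* $b$. It yields
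$$W^{(b)}=1-\hat Y/\kappa\in[0,\lambda]\qquad\text{with}\qquad|\mathbb EW^{(b)}-w|\le2^{-b}.\tag{4}$$

**Lemma 4.** *Suppose $|\log B(1)|=O(\log n)$. Then $m=O(\log n)$ independent coarse sketches of precisions $b_1,\dots,b_m$, without their indices $\hat V$, occupy $O(\log n+\sum_jb_j)$ bits at all times, w.h.p.*

*Proof.* Apart from the exponent $e_j=\lfloor\log_2h_j\rfloor$, sketch $j$ takes $O(b_j)$ bits. Store $e_1$ and the differences $e_j-e_{j-1}$ in signed unary. This costs
$$O\Big(m+|\log\beta|+\sum_j|\ln(\beta h_j)|\Big)$$
bits. Concavity gives $B(1)/M\le\beta\le M^2B(1)$, so $|\log\beta|=O(\log n)$. The variables $\beta h_j$ are independent and $\mathrm{Exp}(1)$, and $\mathbb Ee^{|\ln(\beta h_j)|/2}<\infty$. By a Chernoff bound the sum is $O(\log n)$ w.h.p. Take a union bound over the updates. ∎

### 4.2 Sharing Precision Among Factors

Estimating $w^d$ to within $2^{-\Lambda}$ directly would use $d$ factors, each of precision about $\Lambda$. The next lemma reduces the total precision to $O(\Lambda+d)$.

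**Lemma 5.** *Assume (4). For integers $d,\Lambda\ge1$ there is an estimator $P_d$ with*
$$|P_d|\le\lambda^{d/2}\qquad\text{and}\qquad|\mathbb EP_d-w^d|\le2^{-\Lambda}.$$
*It uses at most $2d$ independent variables $W^{(b_j)}$, whose precisions are chosen in advance and sum to $O(\Lambda+d)$.*

*Proof.* Fix a constant $\epsilon\in(0,1)$ with $(1+\epsilon)^2\epsilon^{-\epsilon}\le\lambda^{-1/2}$. Put
$$m=\lfloor\epsilon d\rfloor,\qquad b=2+\Big\lceil\frac{\Lambda+d+1}{m+1}\Big\rceil.$$
Let $X_0=W^{(b)}$. For $a\ge1$ let $X_a=W^{((a+1)b)}-W^{(ab)}$, with the two terms independent. Then $|X_a|\le\lambda$. By (4), the means $\alpha_a=\mathbb EX_a$ satisfy $\sum_a\alpha_a=w$ and $|\alpha_a|\le2^{-a(b-1)}$. Therefore
$$w^d=\sum_{a_1,\dots,a_d\ge0}\alpha_{a_1}\cdots\alpha_{a_d}.$$
At most $2^{s+d}$ tuples have sum $s$. The tuples with sum exceeding $m$ thus contribute, in absolute value, at most
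$$\sum_{s>m}2^{s+d}\,2^{-s(b-1)}\le2^{d+1-(m+1)(b-2)}\le2^{-\Lambda}.$$

Choose one of the remaining $\binom{d+m}m$ tuples uniformly at random, and set $P_d=\binom{d+m}m\prod_jX_{a_j}$ with independent factors. Its mean is the truncated sum. The binomial theorem gives
$$\binom{d+m}m\le(1+\epsilon)^{d+m}\epsilon^{-m}\le\lambda^{-d/2},$$
so $|P_d|\le\lambda^{d/2}$. The precisions sum to at most $2(d+m)b\le4db$, which is $O(\Lambda+d)$ because $m+1>\epsilon d$. ∎

### 4.3 Proofs of Theorems 1(b) and 2 and the Upper Bound of Theorem 3

**Proposition 1.** *If $y$ is regular and $\nu$ is finite, then $G_{y,\nu}$ has a perfect, failure-free sampler that uses $O(\log n)$ bits in the worst case. The constant depends on $y$ and $\nu$ only through $\kappa$.*

*Proof.* Rescale $\nu$ so that $B(1)=1$. Let $\Lambda$ be a large constant multiple of $\lceil\log n\rceil$, and choose a constant $k$ with $\lambda^{k/2}/(1-\sqrt\lambda)\le1/\kappa$. Draw $D\ge k$ with
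$$\mathbb P(D=d)=\omega_d=(1-\sqrt\lambda)\lambda^{(d-k)/2}.$$
Set $Z=P_D/\omega_D$ if $D\le\Lambda$, and $Z=0$ otherwise. Both $D$ and the tuple in Lemma 5 are read from the oracle. Then $|Z|\le1/\kappa$ and
$$\Big|\mathbb EZ-\sum_{d\ge k}w^d\Big|\le\Lambda2^{-\Lambda}+\kappa\lambda^\Lambda.$$
By Lemma 2, Algorithm 2 with this $Z$ has at most this additive error. Replace its $k+1$ exact proposals by coarse sketches of precision $\Lambda$ that also store $\hat V$. By Lemma 3, the output law moves by $O(2^{-\Lambda})$.

By Lemmas 4 and 5, all the sketches fit in $O(\log n)$ bits at all times, w.h.p. If they ever exceed the budget, discard them and answer with the index of the latest update from then on. This changes the output law by an arbitrarily small inverse polynomial. ∎

*Proof of Theorem 1(b).* Nonzero coordinates lie in $[1/M,M^2]$. On this interval, the indicator in (2) and the terms with $r>M$ are multiples of $\min(Mz,1)$. The linear term and the terms with $r<M^{-2}$ are multiples of $\min(z/M^2,1)$. So $G$ agrees there with $G_{y_1,\nu}$ for a finite $\nu$ supported on $[M^{-2},M]$. Apply Proposition 1. ∎

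*Proof of Theorem 2.* Put $g_0=0$, and $g_j=g_m$ for $j>m$. Choose $r$ so large that all the numbers $u_j=(g_j-e^{-r}g_{j-1})/(1-e^{-r})$ are positive. Let $y=u_j$ on $[(j-1)r,jr)$. Then
$$\varphi_y(jr)=e^{-r}\varphi_y((j-1)r)+(1-e^{-r})u_j,$$
so $\varphi_y(jr)=g_j$ by induction. Since $u_j=g_m$ for $j>m$, a constant multiple of $y$ is regular for some $\kappa$. Apply Proposition 1 with $\nu$ a point mass at $r$. ∎

*Proof of the upper bound in Theorem 3.* As in Cohen's multi-objective samples [Coh18], we keep one sketch per scale. There are $O(\log n)$ intervals $[2^j,2^{j+1})$ that meet $[M^{-2},M]$. For each, run Algorithm 1 independently with a unit point mass at $2^j$, obtaining $(h_j,V_j,\rho_j)$ with rate $\beta_j$. Call this collection a *bundle*.

Given $G$, take $\nu$ as in the proof of Theorem 1(b) and let $c_j=\nu([2^j,2^{j+1}))$. For each $j$ with $c_j>0$, draw $r_j$ from $\nu$ conditioned on that interval, and put $Y_j=y_{r_j/2^j}(\rho_j)$. By Lemma 1 and (1), $(h_j,V_j,Y_j)$ is a $3$-proposal for $z\mapsto\mathbb E\min(r_jz,1)$. The sum rule gives a $3$-proposal $(h,V,Y)$ for $G$, with rate $\beta=\sum_jc_j\beta_j$ and winning scale $J$.

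A *coarse bundle* uses coarse sketches with a common $\tau$, and selects the scale using the left endpoints of the stored cells. It selects $J$ unless the second smallest $h_j/c_j$ is at most $(1+\tau)h$. That event has probability at most $\mathbb E(\tau\beta h)=\tau$. Conditioned on all the keys $h_j$, Lemma 3 bounds the error at scale $J$ by $O(\tau^{1/4}(1+\beta_Jh_J))$, and $\beta_Jh_J\le\beta h$. So a coarse bundle also has error $O(\tau^{1/4})$.

Now repeat the proof of Proposition 1 with bundles and $\kappa=3$. Nothing that is stored depends on $G$. By Lemma 4, the sketches at each scale occupy $O(\log n)$ bits in total. ∎

## 5 Sampling by $F_p$ for $1<p<2$

Write $L=\log_2n$. We will identify a sample from $O(L)$ linear measurements, which would ordinarily cost $L$ bits each.

The saving comes from superadditivity: for non-negative vectors, $\|\sum_j\mathbf z_j\|_q^q\ge\sum_j\|\mathbf z_j\|_q^q$. A stream with sum $\mathbf z$ can therefore be cut into $N$ blocks of Euclidean norm at most about $N^{-1/q}\|\mathbf z\|_q$. Independent rounding errors grow only by a factor of $\sqrt N$. For $q<2$ we can thus round each block so coarsely that most measurements need not read it.

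Randomized rounding of sketches along a tree was used in [JW19]. Perfect sampling also requires that the law of the error not depend on the stream. For this we use subtractive dither [Sch64]: if $U$ is uniform on $[-\frac12,\frac12)$, then for every real $a$ and every $s>0$,
$$s\big(\mathrm{round}(a/s+U)-U\big)-a\quad\text{is uniform on }[-s/2,s/2].\tag{5}$$

### 5.1 Noisy Linear Measurements

**Lemma 6.** *Fix $q\in(1,2)$ and $C\ge1$. Let $K\le n$ and $R=\lceil KL\rceil^{10}$. Let $\mathbf z$ be the sum of a stream of at most $n^C$ non-negative vectors, each with Euclidean norm in $[n^{-C},n^C]$. Let $\mathbf A$ be an oracle matrix with $K$ rows and independent centered Gaussian entries of variance at most $1$.*

*There is a sketch such that, for each power of two $\theta\in[n^{-C},n^C]$ named at query time, there is a random vector $\xi\in\mathbb R^K$, independent of $\mathbf A$, with the following properties.*

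1. *The law of $\xi$ does not depend on the stream. Its entries are independent and sub-Gaussian with parameter $O(\theta/R^4)$. Each has an independent uniform summand of width $\theta/R^{O(1)}$, where the exponent depends only on $q$.*
2. *W.h.p., the sketch always occupies $O(K\log R+L\log L)$ bits, and either it returns $\mathbf A\mathbf z+\xi$, or it reports overflow and $\|\mathbf z\|_q\ge\theta/R$.*

*Proof.* We first describe the computation with unlimited memory, and then show how little of it must be stored.

**Parameters.** The stream is processed in *phases*, whose scales $\theta_0$ run upward through the powers of two in $[n^{-C},n^C]$. Fix an integer $a$ with $a(1/q-1/2)\ge8$. Within a phase, put
$$R_i=R^{2^i},\qquad N_i=R_i^a,\qquad\theta_{i+1}=\theta_iR_i^2N_i^{-1/q},\qquad s_i=R_i^2\theta_{i+1}.$$
Then
$$\sqrt{N_i}\,s_i\le\theta_i/R_i^4.\tag{6}$$
Let $I\ge1$ be least with $R_I\ge2n^{4C}$. Thus $I=O(\log L)$, $R_I\le\mathrm{poly}(n)$, and $\gamma=\theta_I/\theta_0\ge1/\mathrm{poly}(n)$.

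Cut every update into $\lceil n^{2C}/\gamma\rceil$ equal *pieces*. A piece has Euclidean norm in $[\gamma n^{-3C}/2,\ \gamma n^{-C}]$, which lies in $[\theta_I/R_I,\theta_I]$ in every phase. There are $\mathrm{poly}(n)$ pieces, which permits all the union bounds below.

The pieces are the *blocks* of level $I$. For $i<I$, a block of level $i$ consists of at most $N_i$ consecutive blocks of level $i+1$, its *children*. A phase is one block of level $0$. We identify a block with the sum of its pieces. The rule for closing blocks is given below.

**Counters.** A *counter* has a Gaussian vector $g$ and assigns values to blocks. The value of a piece is its inner product with $g$. In a block of level $i<I$, each child $j$ gets an independent dither $U_j$ from the oracle, and we set
$$Q_j=\mathrm{round}(\mathrm{val}(j)/s_i+U_j),\qquad\mathrm{val}(\text{block})=s_i\sum_{j=1}^{N_i}(Q_j-U_j).$$
Missing children are treated as empty blocks and simulated with fresh randomness.

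Suppose the subdivision of a block is independent of the counter. By (5) and induction, its value is $\langle g,\text{block}\rangle$ plus a sum of independent centered uniform variables. This noise is independent of $g$, and its law depends only on the level and the phase. Its sub-Gaussian parameter $\mu_i$ satisfies $\mu_I=0$ and $\mu_i^2\le N_i(s_i^2/4+\mu_{i+1}^2)$. By (6) and induction, $\mu_i\le\theta_i/R_i^4$.

The rows of $\mathbf A$ give $K$ *main* counters. They have no influence on the block boundaries.

**Closing blocks.** Each block of level $i<I$ starts $\Theta(L/\log R_i)$ fresh counters with standard Gaussian vectors, called its *guards*. After each child closes, evaluate the guards as if the block ended there. Close the block if it has $N_i$ children, or if some guard exceeds $\theta_i/\sqrt{R_i}$ in absolute value. We claim that w.h.p., at every level $i$,
$$\|\text{block}\|_2\le\theta_i\ \text{ at all times},\qquad\|\text{block}\|_q\ge\theta_i/R_i\ \text{ once closed}.\tag{7}$$

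This holds at level $I$. Assume it at level $i+1$. The children that a block would receive if it never closed are independent of its guards. Condition on them, and consider any prefix of at most $N_i$ children.

- Suppose the prefix has Euclidean norm at least $\theta_i/2$. By the bound on the Gaussian density, each guard stays below the threshold with probability at most $2/\sqrt{R_i}$. So w.h.p. some guard exceeds it. The block's norm therefore never passes $\theta_i/2+\theta_{i+1}\le\theta_i$.
- Suppose the prefix has Euclidean norm below $\theta_i/R_i$. Each guard exceeds the threshold with probability $e^{-\Omega(R_i)}$. So w.h.p. a block closed by a guard has $\|\cdot\|_q\ge\|\cdot\|_2\ge\theta_i/R_i$.
- By superadditivity, a block with $N_i$ closed children has $\|\cdot\|_q\ge N_i^{1/q}\theta_{i+1}/R_i^2=\theta_i$.

This proves (7).

**Phases and queries.** When a phase closes, each main counter carries its running total into the next phase. It rounds this total by (5), using the new step $s_0$. By (7), the stream so far has Euclidean norm at most twice the scale of the closed phase. So w.h.p. the carried integer has $O(\log R)$ bits. If the last phase closes, the sketch stops.

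On query $\theta$, report overflow if the phase of scale $\theta$ has closed. In that case (7) gives $\|\mathbf z\|_q\ge\theta/R$. Otherwise, end all open blocks, run empty phases through scale $\theta$, and return the main totals.

Conditioned on any block boundaries without overflow, the result is $\mathbf A\mathbf z+\xi$, where $\xi$ is independent of $\mathbf A$ and has one fixed law. On overflow, define $\xi$ by an independent draw from that law. The scales grow geometrically, so property 1 follows from the bound on $\mu_0$.

**Space.** By (7), w.h.p. every counter gives every child of a level-$i$ block a value of magnitude at most $R_i\theta_{i+1}/2=s_i/(2R_i)$. Then $|Q_j|\le1$, and
$$|U_j|<\tfrac12-\tfrac1{2R_i}\quad\Longrightarrow\quad Q_j=0.$$
The condition on the left can be checked before child $j$ begins. When it holds, the counter *sleeps* throughout that child and records $Q_j=0$. W.h.p. this changes no result.

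For each open block, we store its starting time and its number of children. For each counter awake in the block, we store its name and the integer $\sum_jQ_j$. The dithers can be reread from the oracle.

At most $K+O(L)\le\sqrt R$ counters exist at any time, so an awake counter costs $O(\log R_i)$ bits at level $i$. Each counter stays awake for a given child with probability at most $1/R_i$, independently of the others. The probability that $t$ counters do so is at most $R_i^{-t/2}$. Hence w.h.p. every block of level $i+1$ inherits only $O(L/\log R_i)$ awake counters.

Including its guards, each of the $O(\log L)$ levels costs $O(L)$ bits. The main counters at level $0$ add $O(K\log R)$ bits. ∎

### 5.2 Proofs of Theorem 4 and Corollary 1

We use the Poisson limit of the duplicated exponential scalings of [JW21]; see also [SWZ25]. Let $F=\sum_v\mathbf x(v)^p$ and $q=(p+2)/2$.

The oracle gives each $v$ a unit-rate Poisson process of points $u>0$. Such a point has *label* $v$ and *value* $\mathbf x(v)u^{-1/p}$. The positive values with label $v$ have intensity $\mathbf x(v)^p\,pz^{-p-1}dz$. Consequently:

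- The positive values, in decreasing order, are $(F/\Gamma_j)^{1/p}$, where $\Gamma_1<\Gamma_2<\cdots$ is a unit-rate Poisson process.
- Their labels are i.i.d. with law $\pi$, independently of the values.

Retain the points with $u\le T$, where $T$ is a large polynomial in $n$. Let $\mathbf z$ be the vector of their values. An update to $\mathbf x$ adds a non-negative vector to $\mathbf z$. Except with probability $O(n^{-c})$, every index has at most $2T$ retained points, and its first point lies in $[n^{-c-1},n]$. Conditioned on such points, Lemma 6 applies with a suitable $C$.

Call a point *large* if its value is at least $\zeta=M^2T^{-1/p}$, and *small* otherwise. All large points are retained, and
$$\mathbb E\sum_{\text{small points}}(\text{value})^2=\frac{p}{2-p}F\zeta^{2-p}.\tag{8}$$
The choice of $T$ makes (8) an arbitrarily small inverse polynomial.

Independently, we run Indyk's $p$-stable sketch [Ind06]. With a random oracle and $O(L)$ bits, it gives a number $S$ that is within a factor $2$ of $F^{1/p}$ with probability $0.99$. We clip $S$ to $[1/M,M^2]$.

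*Proof of Theorem 4.* Take $K=\Theta(L)$ with a constant that is large in terms of the degree of $T$. Let $\mathbf A$ be standard Gaussian, with a column $\mathbf a_j$ for each retained point $j$.

> **Algorithm 3: $L_p$-Sample.**
>
> 1. Query Lemma 6 with a power of two $\theta\in[R^3S,2R^3S)$, obtaining $\mathbf y$. Fail on overflow, or if the space budget was exceeded.
> 2. Fail if $\|\mathbf y\|_2>\sqrt K\,\theta/R^2$.
> 3. Find the retained point $j$ that maximizes $\langle\mathbf a_j,\mathbf y\rangle$. Return its label if $\langle\mathbf a_j,\mathbf y\rangle\ge\frac12\sqrt K\|\mathbf y\|_2$, and fail otherwise.

The space is $O(L\log L)$ bits. To compute the output law, condition on $S$.

*Overflow does not bias the output.* W.h.p., $\Gamma_1=O(L)$ and $\Gamma_j\ge j/2$ for all $j$ beyond some $O(L)$. Then the top point is large, and $\sum_j(\Gamma_1/\Gamma_j)^{q/p}=O(L)$. Hence $\|\mathbf z\|_q\le L\|\mathbf z\|_2$.

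So w.h.p. overflow implies $\|\mathbf z\|_2\ge\theta/(LR)$. Also w.h.p., $\|\mathbf A\mathbf z\|_2\ge\frac12\sqrt K\|\mathbf z\|_2$ and $\|\xi\|_2=O(\sqrt K\theta/R^4)$. Thus whenever overflow occurs, step 2 would have rejected $\mathbf A\mathbf z+\xi$ anyway. Up to an error of $O(n^{-c})$, we may assume that steps 2 and 3 always run on $\mathbf y=\mathbf A\mathbf z+\xi$.

*Small points are negligible.* Let $\mathbf y'$ be $\mathbf y$ without the contribution of the small points. Shifting the uniform distribution on a cube of side $s$ by a vector $\mathbf e$ changes it by at most $\|\mathbf e\|_1/s$ in total variation. The noise $\xi$ has such a summand with $s\ge1/(nM)$. Apply this bound conditionally on the points and $\mathbf A$. By (8), replacing $\mathbf y$ with $\mathbf y'$ changes the output law by $O(n^{-c})$.

The column of a small point is independent of $\mathbf y'$, so it meets the threshold of step 3 with probability at most $e^{-K/8}$. By a union bound, we may restrict step 3 to the large points.

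*The labels have the right law.* The procedure now depends only on $S$, $\xi$, and the values and columns of the large points. All of these are independent of the labels of the large points. Conditioned on success, it therefore returns a label with law exactly $\pi$.

*Success has constant probability.* Since $p<2$, the sum of $\Gamma_j^{-2/p}$ over $\Gamma_j>1$ has finite mean. Consider the event that this sum is at most twice its mean, and that the only $\Gamma_j$ in $[0,1]$ lies in $[\epsilon/2,\epsilon]$, for a small constant $\epsilon$. This event has constant probability. On it, the top value $z_1$ is $\Theta(F^{1/p})$ and is at least ten times the Euclidean norm of the other values.

Suppose also that $S$ is accurate. Then w.h.p. $\|\mathbf a_1\|_2=(1\pm0.01)\sqrt K$ and $\|\mathbf y-z_1\mathbf a_1\|_2\le z_1\sqrt K/5$. This gives $\langle\mathbf a_1,\mathbf y\rangle\ge0.77z_1K$ and $\|\mathbf y\|_2\le1.21z_1\sqrt K$, so both tests pass.

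Algorithm 3 thus succeeds with constant probability and has conditional error $O(n^{-c})$, where $c$ is arbitrary. Run $O(\log\delta^{-1})$ independent copies and return the first success. ∎

*Proof of Corollary 1.* If $\epsilon<n^{-1/3}$, Indyk's $O(\epsilon^{-2}L)$-bit sketch suffices. Otherwise take $K=\Theta(\epsilon^{-2})$ independent families of points, and let $\mathbf z$ be the concatenation of their retained values. Let row $k$ of $\mathbf A$ be standard Gaussian on family $k$ and zero elsewhere.

Without the truncation at $T$, the entries of $\mathbf A\mathbf z$ would be independent with characteristic function
$$t\mapsto\exp\Big(-F\int_0^\infty(1-e^{-t^2z^2/2})\,pz^{-p-1}dz\Big)=e^{-c_pF|t|^p}.$$
They would thus be $p$-stable. With probability $0.99$, a fixed multiple of the median of their absolute values would be $(1\pm\epsilon/10)F^{1/p}$ [Ind06]. By (8), the truncation is negligible.

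Query Lemma 6 with $\theta\in[R^2S,2R^2S)$. With probability $0.99$ we have $\|\mathbf z\|_q=O((KF)^{1/p})$. If $S$ is accurate, then w.h.p. there is no overflow and $\|\xi\|_\infty=O(S\sqrt L/R^2)=o(\epsilon F^{1/p})$. The median therefore remains accurate. ∎

## 6 Lower Bounds

The first two bounds use sets of geometrically increasing size, as do the turnstile lower bounds of [JST11, KNP+17]. Let $\ell\le\frac18\log_2n$, and take $\ell$ disjoint groups of $\lfloor n/\ell\rfloor$ indices. Let $S_1,\dots,S_\ell$ be independent, where $S_j$ is a uniform subset of group $j$ of size $16^j\le\sqrt n$.

**Lemma 7.** *Suppose that for every $j$, a member of $S_j$ can be produced with probability at least $1/2$ from a memory state $\Sigma$, the oracle $\mathcal O$, and the sets $S_{>j}$. Then $\Sigma$ has entropy $\Omega(\ell\log n)$.*

*Proof.* Let $v_j$ be the index produced. An index independent of $S_j$ lies in $S_j$ with probability at most $\alpha=O(\ell/\sqrt n)$. Applying data processing to the event $v_j\in S_j$ gives $I(S_j;v_j)\ge\frac12\log_2(1/\alpha)-1=\Omega(\log n)$. Since $S_j$ is independent of $(\mathcal O,S_{>j})$,
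$$H(\Sigma)\ge\sum_jI(S_j;\Sigma\mid\mathcal O,S_{>j})=\sum_jI(S_j;\Sigma,\mathcal O,S_{>j})\ge\sum_jI(S_j;v_j).\qquad∎$$

*Proof of the lower bound in Theorem 3.* Take $\ell=\lfloor\frac18\log_2n\rfloor$, and give each member of $S_j$ the value $f_j=256^{\ell-j}\le n$. Query the function $1-e^{-z/f_j}\in\mathcal G$. The set $S_j$ has weight $(1-1/e)16^j$, and every other $S_i$ has weight at most $16^{j-|i-j|}$. So $S_j$ holds more than $4/5$ of the total weight, and Lemma 7 applies. ∎

*Proof of Theorem 5(a).* We first show that $\sup_{0<a<b}G(a)/G(b)$ is finite. Otherwise, for any constant $\ell$ we can fix $a<b$ with $G(b)\le16^{-\ell}G(a)$ and let $n$ grow. Give every member of every $S_j$ the value $a$, and let $\Sigma$ be the resulting state.

Knowing $S_{>j}$, we can continue the stream and raise those coordinates to $b$. Then $S_j$ has weight $16^jG(a)$, while $S_{<j}$ and $S_{>j}$ each have at most $1/15$ of that weight. By Lemma 7 the sampler needs $\Omega(\ell\log n)$ bits. Since $\ell$ is arbitrary, this is a contradiction.

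Hence there is a $C\ge1$ with $G(a)\le CG(b)$ whenever $a\le b$. With subadditivity, this gives, for all $z,a>0$,
$$G(z)\le C\,G(\lceil z/a\rceil a)\le C(1+z/a)G(a).$$
Let $H(z)=\inf_{a>0}(1+z/a)G(a)$ for $z>0$, and $H(0)=0$. Then $H$ is concave and $G/C\le H\le2G$. Write $H$ in the form (2), and replace $\min(rz,1)$ by $1-e^{-rz}$. The result lies in $\mathcal G$ and is within a factor $2$ of $H$. ∎

*Proof of Theorem 5(b).* By Bertrand's postulate there are odd primes $q_i$ with $3q_i\le q_{i+1}\le6q_i$. Let $\chi_q$ be the Legendre symbol. Put $G(z)=2+\chi_{q_i}(z)$ for integers $z\in[q_i,3q_i)$, and $G(z)=2$ for all other $z>0$.

For the upper bound, give each index an $\mathrm{Exp}(1)$ hash, and keep the index $V$ of least hash seen so far. It is held from its first update onward, so we can count $\mathbf x(V)$ exactly. Taking $Y=G(\mathbf x(V))$ gives a $3$-proposal, and Section 3 applies.

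For the lower bound we use the discrepancy method. Choose $q=q_i\in[n/12,n/2]$ and $k=\lfloor\frac1{10}\log_2n\rfloor$. Let $a,b\in\{0,\dots,q-1\}^k$ be independent and uniform. The first half of the stream sets $\mathbf x(k+1)=1$ and $\mathbf x(j)=q+a_j$ for $j\le k$. The second half adds $b_j$ to $\mathbf x(j)$.

The variables $X_j=\chi_q(a_j+b_j)$ are independent, and
$$\pi_{k+1}=\frac2{2k+2+\sum_jX_j}=2\int_0^\infty e^{-t(2k+2+\sum_jX_j)}\,dt.$$
We have $\mathbb E(X_je^{-tX_j})=-(1-1/q)\sinh t$. Using $\sinh t\ge t$ and $k!\ge((k+1)/e)^k$,
$$\Big|\mathbb E\Big(\pi_{k+1}\prod_jX_j\Big)\Big|\ge\frac{2(1-1/q)^k\,k!}{(2k+2)^{k+1}}\ge\frac{(1-1/q)^k}{(k+1)(2e)^k}\ge8^{-k}\ge n^{-0.3}.$$
So for a perfect, failure-free sampler, the indicator of the output $k+1$ has correlation at least $1/n$ in absolute value with $\prod_jX_j$. Fix the oracle and all coins so that this remains true.

Suppose the sampler uses at most $s$ bits. Grouping the vectors $a$ by the state after the first half, the pairs $(a,b)$ with output $k+1$ form at most $2^{s+1}$ disjoint rectangles. By the Gauss sum formula, the matrix $(\chi_q(u+v))_{u,v}$ has spectral norm $\sqrt q$, so its $k$th tensor power has norm $q^{k/2}$. Each rectangle therefore contributes at most $q^{k/2}\cdot q^k/q^{2k}=q^{-k/2}$ to the correlation. Thus $2^{s+1}\ge q^{k/2}/n$, and $s=\Omega(\log^2n)$. ∎

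## 7 Conclusion

Laplace exponents do not characterize $O(\log n)$-bit perfect sampling. All concave functions can be sampled without failure in optimal space, either one at a time or universally. For subadditive functions, being within a constant factor of $\mathcal G$ is necessary but not sufficient. We do not have an exact characterization.

For $1<p<2$, Theorem 4 falls short of the concave case in two ways: it loses a factor of $\log\log n$, and it can fail. We leave open whether $z^p$ has a perfect, failure-free, $O(\log n)$-bit sampler. Our method gives nothing at $p=2$.

Finally, the Pettie–Wang sketches can be merged, while ours rely on reading the updates in sequence. It would be interesting to know whether Theorem 1(b) holds for mergeable sketches.
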